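\documentclass[a4paper]{amsart}

\usepackage[shortlabels]{enumitem}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}

\def\C{\mathbf{C}}
\def\Q{\mathbf{Q}}
\def\K{\mathbf{K}}
\def\g{\mathfrak{g}}
\def\uu{\mathfrak{u}}
\def\sl{\mathfrak{sl}}
\def\cc{\mathsf{C}}
\def\UU{\mathcal{U}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\image}{im}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[Sharp bounds for additive diameters]{Sharp bounds for additive diameters of group representations}
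\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that subspaces of an irreducible representation $V$ of a connected complex reductive group have translates spanning $V$ as soon as their total dimension exceeds an explicit threshold. For conjugation on $\sl_n(\C)$, every nonzero subspace $U$ has additive diameter at most $\lceil 2n(n-1)/\dim U\rceil$, and the constant $2$ is optimal. For $\SL_2(\C)^N$ the threshold is exact, and the supremum of the covering complexities is $N$. We also determine the covering complexity of all symmetric powers up to an absolute constant, and show that it is bounded on all irreducible representations of $\SL_3(\C)$ and along every ray of highest weights of any connected reductive group.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Additive diameters}

Many Waring-type problems come down to spanning a vector space by a few translates of one subspace. Let a group $G$ act irreducibly on a finite-dimensional complex vector space $V$, and let $0\neq U\leq V$. Jezernik and \v{S}penko \cite{JS25} introduced the \emph{$G$-additive diameter}
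\[
\diam_+^G(V,U)=\min\{m\mid g_1U+\dots+g_mU=V\text{ for some }g_1,\dots,g_m\in G\}.
\]
It is at least $\lceil\dim V/\dim U\rceil$. The worst loss against this bound is the \emph{covering complexity} \cite{JS26}
\[
\cc(V)=\max_{0\neq U\leq V}\frac{\diam_+^G(V,U)}{\lceil\dim V/\dim U\rceil}.
\]
The following examples show what losses can occur.\footnote{All examples giving lower bounds are verified in Appendix~\ref{sec:examples}.}

\begin{example}\mbox{}
\begin{itemize}[leftmargin=*]
\item Let $\SL_n(\C)$ act on $\sl_n(\C)$ by conjugation, and let $U$ consist of the traceless matrices supported on the first row and the last column. Then $\dim U=2n-2$ and $n$ conjugates are needed, about twice the trivial bound.
\item Let $\SL_2(\C)^N$ act on a tensor product of $N$ irreducible representations of large dimension $n$, and let $U$ be spanned by the pure tensors having a highest weight vector in some factor. Then $n$ translates are needed, about $N$ times the trivial bound.
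\end{itemize}
\end{example}

We will see that the factors $2$ and $N$ in these examples are the worst possible.

\subsection{Diameters for $\SL_2(\C)$ and for conjugation}

Two families are studied in \cite{JS25}. The first consists of the irreducible representations of $\SL_2(\C)$, where $\cc(V)=1$. The second is conjugation on $\sl_n(\C)$. There, proper subspaces of dimension above $(n-1)^2$ have diameter $2$, and for large $n$ those of dimension above $\epsilon n^2$ have diameter at most $(3456/\epsilon)\lceil\log_2(4/\epsilon)\rceil$. Ingrosso \cite{Ing26} lowered the last bound to $32/\epsilon+8$.

\subsection{Diameters in general representations}

The sequel \cite{JS26} proves by averaging that $\cc(V)\leq2+\ln\dim V$ for compact and reductive groups. It bounds the complexity by an absolute constant for $\sl_n(\C)$ and for $\Sym^k\C^3$. In the other direction, it shows that
\begin{equation}\label{eq:flag}
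\liminf_{k\to\infty}\cc(V(k\lambda))\geq\dim G/B
\end{equation}
for every regular dominant weight $\lambda$ of a connected reductive group $G$. Whether the complexity is bounded for a fixed connected group is left open there, already for $\SL_3(\C)$.

\subsection{Contributions -- A threshold for spanning}

From now on $G$ is a connected complex reductive group with Lie algebra $\g$, and $V$ is an irreducible rational representation with highest weight vector $v$.

\subsubsection{The threshold}

Let $V^{(t)}$ be the span of the vectors $x_1\cdots x_sv$ with $x_i\in\g$ and $0\leq s\leq t$. This is the PBW filtration of $V$ \cite{FFL11}. Put
\[
\tau(V)=\sum_{t\geq0}\codim V^{(t)},
\]
so that $\tau(V)/\dim V$ is the mean degree of the filtration. Our main result allows the subspaces to be different.

\begin{theorem}\label{thm:main}
Let $U_1,\dots,U_m\leq V$ satisfy $\sum_i\dim U_i>\tau(V)$. Then $g_1U_1+\dots+g_mU_m=V$ for generic $g_1,\dots,g_m\in G$.
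\end{theorem}

We derive it from a stronger inequality (Theorem~\ref{thm:depth}). That inequality replaces $\dim U_i$ by a larger quantity, and it allows $\g$ to be replaced by a larger space of operators.

\subsubsection{Conjugation}

For the adjoint representation the filtration has only two steps, and we obtain the following.

\begin{theorem}\label{thm:adjoint}
Let $G$ be simple and let $\mathcal O$ be the minimal nonzero nilpotent orbit in $\g$. Subspaces of $\g$ of total dimension at least $2\dim\g-\dim\mathcal O$ have conjugates spanning $\g$, and so $\cc(\g)\leq2$. In particular, every nonzero $U\leq\sl_n(\C)$ satisfies
\[
\diam_+^{\SL_n(\C)}(\sl_n(\C),U)\leq\left\lceil\frac{2n(n-1)}{\dim U}\right\rceil .
\]
Moreover, $2-4/(n+2)\leq\cc(\sl_n(\C))\leq2$.
\end{theorem}

Thus $\dim U>\epsilon n^2$ gives diameter at most $\lceil2/\epsilon\rceil$ for all $n$. There is very little room left. Total dimension $2n(n-1)-2$ does not suffice, and for each $1\leq r\leq n$ there is a subspace of dimension $2rn-r^2-1$ whose diameter is within $1$ of our bound. In the narrow range $(n-1)^2<\dim U<n(n-1)$, the diameter $2$ found in \cite{JS25} remains better than our bound.

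\subsubsection{Products of $\SL_2(\C)$}

The case $N=1$ of the next result is the theorem of \cite{JS25} on $\SL_2(\C)$.

\begin{theorem}\label{thm:product}
Let $G=\SL_2(\C)^N$ and $V=V_1\otimes\dots\otimes V_N$, where $V_j$ is irreducible of dimension $n_j$. Subspaces $U_1,\dots,U_m\leq V$ have translates spanning $V$ whenever
\[
\sum_{i}\dim U_i>\dim V\cdot\sum_{j}\Bigl(1-\frac1{n_j}\Bigr),
\]
and for every $V$ this fails if equality is allowed. The supremum of $\cc(V)$ over all irreducible representations of $G$ is $N=\dim G/B$.
\end{theorem}

So the lower bound \eqref{eq:flag} is exact for these groups.

\subsubsection{Polynomial representations}

Write $S_\lambda$ for the Schur functor of a partition $\lambda$.

\begin{theorem}\label{thm:poly}
Let $G=\SL_n(\C)$ with $n\geq2$.
\begin{enumerate}[(a)]
\item If $\lambda$ is a partition of $d\geq1$ with at most $n$ parts, then $\cc(S_\lambda\C^n)\leq d$. For fixed $\lambda$, we have $\cc(S_\lambda\C^n)\to d$ as $n\to\infty$.
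\item If $n=2d$, then $\cc(\Lambda^d\C^n)=(d+1)/2$.
\item If $k\geq1$ and $\mu=\min\{k,n-1\}$, then $(\mu+1)/2\leq\cc(\Sym^k\C^n)\leq6\mu$.
\end{enumerate}
\end{theorem}

\subsubsection{Fixed groups}

We settle the boundedness question of \cite{JS26} for $\SL_3(\C)$. We also settle it, for every group, along rays such as those in \eqref{eq:flag}.

\begin{theorem}\label{thm:fixed}\mbox{}
\begin{enumerate}[(a)]
\item For every $G$ and all dominant weights $\mu,\nu$, we have $\sup_k\cc(V(k\mu+\nu))<\infty$.
\item Every irreducible representation $V$ of $\SL_3(\C)$ has $\cc(V)\leq2136$.
\end{enumerate}
\end{theorem}

The constants here are not optimized. For a general group, we do not obtain a bound that is uniform over all highest weights.

\subsection{Applications -- Sums and products of subvarieties}

Through tangent spaces, these bounds pass to nonlinear problems. If $f$ is a nonconstant equivariant polynomial map into $\sl_n(\C)$, then every traceless matrix is a sum of at most $2\lceil2n(n-1)/\dim\image f\rceil$ values of $f$. In a complex simple group $G$, irreducible subvarieties of total dimension at least $2\dim G$ have conjugates whose product is dense.

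\subsection{Reader's Guide}

Section~\ref{sec:tuples} passes from sums to intersections and recalls the two tools we take from earlier work, Borel degeneration and averaging. The new ingredient appears in Section~\ref{sec:depth}. It is an invariant of subspaces, the depth, which does not drop under degeneration and is superadditive when subspaces stable under opposite Borel subgroups are intersected. We then compute thresholds for conjugation (Section~\ref{sec:adjoint}), products of $\SL_2(\C)$ (Section~\ref{sec:product}) and polynomial representations (Section~\ref{sec:poly}). Fixed groups are treated in Section~\ref{sec:fixed} and the applications in Section~\ref{sec:apps}. The examples are in Appendix~\ref{sec:examples}.

\section{Intersecting Tuples}\label{sec:tuples}

Write $\rho$ for the representation and $D=\dim V$. Fix opposite Borel subgroups $B^+,B^-$ with common maximal torus $T$. Fix also a maximal compact subgroup $K$ and a $K$-invariant Hermitian form on $V$.

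\subsection{From sums to intersections}

Call a tuple $(Z_1,\dots,Z_m)$ of subspaces of $V$ \emph{intersecting} if $\bigcap_ig_iZ_i\neq0$ for all $g_1,\dots,g_m\in G$.

\begin{lemma}\label{lem:dual}
If $(U_1^\perp,\dots,U_m^\perp)$ is not intersecting, then $\sum_ig_iU_i=V$ for generic $g_1,\dots,g_m\in G$.
\end{lemma}

\begin{proof}
The conditions $\bigcap_ig_iU_i^\perp=0$ and $\sum_ig_iU_i=V$ are both Zariski open in $G^m$. They are equivalent on $K^m$, which is Zariski dense.
\end{proof}

\subsection{Borel limits}

Let $B$ be a Borel subgroup and $Z\leq V$. By the Borel fixed point theorem \cite[III.10.4]{Bor91}, the closure of the orbit of $Z$ in the Grassmannian contains a $B$-stable subspace. We call any such subspace a \emph{$B$-limit} of $Z$. This reduction is the method of \cite[Section 2]{JS25}, and it goes back to \cite{DKK06}.

\begin{lemma}\label{lem:limit}
Let $Z'$ be a $B$-limit of $Z$.
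\begin{enumerate}[(a)]
\item An intersecting tuple remains intersecting when an entry $Z$ is replaced by $Z'$.
\item If $A\leq\End(V)$ is stable under conjugation by $G$, then $\dim AZ'\leq\dim AZ$. Here $AZ$ is the span of all $az$ with $a\in A$ and $z\in Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Meeting a fixed subspace nontrivially is a closed condition on the Grassmannian. So, with the other entries fixed, the subspaces that complete an intersecting tuple form a closed $G$-stable set. This gives (a). The rank of the map $A\otimes Z\to V$ is lower semicontinuous in $Z$ and constant on $G$-orbits, which gives (b).
\end{proof}

\subsection{Growth and completion}

The averaging theorem \cite[Theorem 2.2]{JS26} states that for any $W,Z\leq V$, some $g\in G$ satisfies $\dim(W\cap gZ)\leq\dim W\dim Z/D$. By iteration, for every $Z$ and $m$ there are $g_1,\dots,g_m\in G$ with
\begin{equation}\label{eq:average}
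\dim(g_1Z\cap\dots\cap g_mZ)\leq(\dim Z/D)^m\cdot D.
\end{equation}
The next lemma is the growth and completion scheme of \cite{JS26}, in the form we need. It is used only for Theorems~\ref{thm:poly}(c) and~\ref{thm:fixed}.

\begin{lemma}\label{lem:completion}
Let $r,m$ be positive integers and $B$ a Borel subgroup. Suppose that every $B$-stable $Z$ with $\dim Z<e^{-r}D$ has $m$ translates with zero intersection. Then $\cc(V)\leq rm$.
\end{lemma}

\begin{proof}
Let $0\neq U\leq V$ and $\nu=\lceil D/\dim U\rceil$. By \eqref{eq:average}, some $r\nu$ translates of $U^\perp$ meet in a subspace $Z$ with $\dim Z\leq(1-1/\nu)^{r\nu}D<e^{-r}D$. Apply the hypothesis to a $B$-limit of $Z$. By Lemma~\ref{lem:limit}(a), the $m$-tuple $(Z,\dots,Z)$ is not intersecting. Hence $rm\nu$ translates of $U^\perp$ have zero intersection, and Lemma~\ref{lem:dual} applies.
\end{proof}

\section{The Depth of a Subspace}\label{sec:depth}

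In this section we prove Theorem~\ref{thm:main} in a more general form.

\subsection{Definition}

Let $\mathcal B^\pm\leq\End(V)$ be the linear span of $\rho(B^\pm)$. Call a subspace $F\leq\End(V)$ \emph{admissible} if it contains the identity and the image of $\g$, is stable under conjugation by $G$, and satisfies
\[
F=(F\cap\mathcal B^+)+(F\cap\mathcal B^-).
\]
The span of the identity and the image of $\g$ is admissible, because $\g$ is the sum of the Lie algebras of $B^+$ and $B^-$. We call it the \emph{standard} choice.

For $W\neq0$, the chain $W\leq FW\leq F^2W\leq\cdots$ reaches $V$ by irreducibility. Define the \emph{depth} of $W$ and the \emph{threshold} of $V$ by
\[
h_F(W)=\sum_{t\geq0}\codim F^tW,\qquad\tau_F(V)=h_F(\C v).
\]
For the standard choice we omit $F$, and $\tau(V)$ is the number from the introduction.

\begin{lemma}\label{lem:basic}
Let $W\neq0$. Then $\codim W\leq h_F(W)\leq\tau_F(V)$, and every Borel limit $W'$ of $W$ has $h_F(W')\geq h_F(W)$.
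\end{lemma}

\begin{proof}
The first inequality is the term $t=0$. The claim about limits is Lemma~\ref{lem:limit}(b) with $A=F^t$. Finally, a line in $W$ has depth at least $h_F(W)$, and its $B^+$-limit is $\C v$, the only $B^+$-stable line.
\end{proof}

\subsection{Superadditivity}

\begin{proposition}\label{prop:super}
Let $W$ be $B^-$-stable, let $Z$ be $B^+$-stable, and suppose $W\cap Z\neq0$. Then
\[
h_F(W\cap Z)\geq h_F(W)+h_F(Z).
\]
\end{proposition}

\begin{proof}
Put $W_p=F^pW$ and $Z_q=F^qZ$. As $F$ is stable under conjugation, $W_p$ is $B^-$-stable and $Z_q$ is $B^+$-stable. So an operator in $F\cap\mathcal B^+$ preserves $Z_q$ and maps $W_p$ into $W_{p+1}$, while an operator in $F\cap\mathcal B^-$ preserves $W_p$ and maps $Z_q$ into $Z_{q+1}$. By admissibility,
\[
F(W_p\cap Z_q)\leq(W_{p+1}\cap Z_q)+(W_p\cap Z_{q+1}).
\]
Induction on $t$ gives $F^t(W\cap Z)\leq Y_t$, where $Y_t=\sum_{p+q=t}(W_p\cap Z_q)$.

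Any two flags in $V$ admit a common adapted basis, so choose a basis $E$ such that every $W_p$ and every $Z_q$ is spanned by a subset of $E$. For $e\in E$, let $p(e)$ and $q(e)$ be the least indices with $e\in W_{p(e)}$ and $e\in Z_{q(e)}$. Then $Y_t$ is spanned by those $e$ with $p(e)+q(e)\leq t$. Therefore
\[
h_F(W\cap Z)\geq\sum_{t\geq0}\codim Y_t=\sum_{e\in E}\bigl(p(e)+q(e)\bigr)=h_F(W)+h_F(Z).\qedhere
\]
\end{proof}

The intersection $W\cap Z$ is usually not stable under any Borel subgroup. We can, however, degenerate it and repeat. Alternating such steps is reminiscent of compression in extremal set theory and of Purbhoo's root games \cite{Pur06}.

\begin{theorem}\label{thm:depth}
Let $F$ be admissible. Every intersecting tuple $(Z_1,\dots,Z_m)$ satisfies
\[
h_F(Z_1)+\dots+h_F(Z_m)\leq\tau_F(V).
\]
\end{theorem}

\begin{proof}
We use induction on $m$, the case $m=1$ being Lemma~\ref{lem:basic}. For $m\geq2$, let $W$ be a $B^-$-limit of $Z_1$ and $Z$ a $B^+$-limit of $Z_2$. The tuple $(W,Z,Z_3,\dots,Z_m)$ is intersecting by Lemma~\ref{lem:limit}(a). Translating its first two entries by the same element, we see that $(W\cap Z,Z_3,\dots,Z_m)$ is intersecting as well. In particular $W\cap Z\neq0$. By Proposition~\ref{prop:super} and Lemma~\ref{lem:basic}, we have $h_F(W\cap Z)\geq h_F(Z_1)+h_F(Z_2)$. Now apply the induction hypothesis.
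\end{proof}

Since $h_F(U^\perp)\geq\dim U$ for $U\neq V$, Lemma~\ref{lem:dual} gives the following, which contains Theorem~\ref{thm:main}.

\begin{corollary}\label{cor:span}
If $\sum_i\dim U_i>\tau_F(V)$, then generic translates of $U_1,\dots,U_m$ span $V$. In particular,
\[
\diam_+^G(V,U)\leq\left\lceil\frac{\tau_F(V)+1}{\dim U}\right\rceil=\left\lfloor\frac{\tau_F(V)}{\dim U}\right\rfloor+1,
\]
and $\cc(V)\leq d$ for every integer $d>\tau_F(V)/D$.
\end{corollary}

\section{Conjugation -- Subspaces of All Dimensions}\label{sec:adjoint}

The PBW filtration of the adjoint representation is known to end in degree two (see \cite{CF13}). We include the argument.

\begin{proof}[Proof of Theorem~\ref{thm:adjoint}]
Take the standard $F$. Here $v$ is a highest root vector and $\mathcal O$ is its orbit. Complete $v$ to an $\sl_2$-triple $(v,H,v')$, and grade $\g=\g_{-2}\oplus\dots\oplus\g_2$ by the eigenvalues of $H$. The space $Fv=[\g,v]$ has dimension $\dim\mathcal O$, and it contains $H$, $\g_1$ and $\g_2$. Hence $F^2v$ contains
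\[
\sum_{i\neq0}\g_i+\sum_{i>0}[\g_{-i},\g_i].
\]
This is a nonzero ideal, so $F^2v=\g$. Therefore
\[
\tau(\g)+1=(\dim\g-1)+(\dim\g-\dim\mathcal O)+1=2\dim\g-\dim\mathcal O,
\]
and Corollary~\ref{cor:span} gives the upper bounds. For $\sl_n(\C)$ we have $\dim\mathcal O=2n-2$, so $\tau+1=2n(n-1)$. The lower bound on $\cc(\sl_n(\C))$ is in Example~\ref{ex:hook}.
\end{proof}

\section{Irreducible Representations of $\SL_2(\C)^N$}\label{sec:product}

For these groups there is an admissible space much larger than the standard one.

\begin{proof}[Proof of Theorem~\ref{thm:product}]
Let
\[
F=\sum_{j=1}^N1\otimes\dots\otimes\End(V_j)\otimes\dots\otimes1 .
\]
It contains the identity and the image of $\g$, and it is stable under conjugation. Choose a basis of each $V_j$ consisting of weight vectors, ordered by weight. The weights are distinct, so the torus of the $j$-th factor spans the diagonal matrices in $\End(V_j)$. Multiplying these by powers of the raising operator, we see that the upper Borel subgroup spans all upper triangular matrices. Likewise the lower one spans all lower triangular matrices. Thus $F$ is admissible.

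The space $F^tv$ is spanned by the basis tensors that differ from $v$ in at most $t$ factors. Each basis tensor therefore contributes to $\tau_F(V)$ the number of factors in which it differs from $v$, and so
\[
\tau_F(V)=D\sum_j(1-1/n_j)<ND.
\]
Corollary~\ref{cor:span} gives the spanning criterion and $\cc(V)\leq N$. Both are sharp by Example~\ref{ex:slabs}.
\end{proof}

\section{Polynomial Representations of $\SL_n(\C)$}\label{sec:poly}

Here we prove the upper bounds in Theorem~\ref{thm:poly}. The lower bounds are in Example~\ref{ex:schur}. Throughout, $F$ is standard. The action extends to $\GL_n(\C)$, and $F$ is the image of its Lie algebra.

\subsection{Schur functors}

\begin{proof}[Proof of Theorem~\ref{thm:poly}(a) and (b)]
Let $V=S_\lambda\C^n$ and let $\varphi\in V^*$ vanish on $F^dv$. Expanding the exponential shows that $X\mapsto\varphi(\rho(\exp X)v)$ vanishes to order at least $d+1$ at $0$. So the polynomial $g\mapsto\varphi(\rho(g)v)$, which has degree at most $d$ in the entries of $g$, vanishes to order at least $d+1$ at the identity. It is thus zero, and $\varphi=0$ by irreducibility. Hence $F^dv=V$ and
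\begin{equation}\label{eq:schur}
\tau(V)<dD.
\end{equation}
Corollary~\ref{cor:span} gives $\cc(V)\leq d$.

For $V=\Lambda^d\C^{2d}$, the space $F^tv$ is spanned by the basis wedges with at most $t$ indices greater than $d$. On average a basis wedge has $d/2$ such indices, so $\tau(V)=dD/2$. If $0\neq U\neq V$, then $\nu=\lceil D/\dim U\rceil\geq2$. The diameter is at most $d\nu/2+1\leq\nu(d+1)/2$.
\end{proof}

\subsection{Symmetric powers}

Let $V=\C[x_1,\dots,x_n]_k$. When $k$ is large, we need the higher terms in the depth. Let $B$ be the Borel subgroup whose Lie algebra contains the operators $x_i\partial_j$ with $i<j$. A $B$-stable subspace is spanned by monomials, and it is closed under replacing a factor $x_j$ of a monomial by $x_i$ with $i\leq j$. Put
\[
q=\dim\C[x_1,\dots,x_{n-1}]_k=\frac{n-1}{n+k-1}\,D .
\]

\begin{lemma}\label{lem:boundary}
If $Z\neq0$ is $B$-stable of codimension $c$, then $h(Z)\geq c^2/(2q)$.
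\end{lemma}

\begin{proof}
We first show that $\dim FZ\leq\dim Z+q$. The space $FZ$ is spanned by the monomials $w=zx_j/x_i$, where $z\in Z$ is a monomial divisible by $x_i$. At most $q$ of these are not divisible by $x_n$. Suppose that $x_n$ divides $w$. We have $wx_1/x_j=zx_1/x_i\in Z$. If $j\neq n$, this monomial is divisible by $x_n$, and we can replace $x_n$ by $x_j$ in it. In either case $wx_1/x_n\in Z$. As $w\mapsto wx_1/x_n$ is injective, the claim follows.

Each $F^tZ$ is again $B$-stable, so $\codim F^tZ\geq c-tq$. Summing over $t$ gives $h(Z)\geq\int_0^{c/q}(c-tq)\,dt=c^2/(2q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}(c)]
By (a) we have $\cc(V)\leq k$, so it suffices to show that $\cc(V)\leq6(n-1)$. Let $Z\neq0$ be $B$-stable with $\dim Z<D/e$. Since $(1-1/e)^2>1/3$, Lemma~\ref{lem:boundary} gives
\[
h(Z)>\frac{D^2}{6q}\geq\frac{kD}{6(n-1)}.
\]
By \eqref{eq:schur} and Theorem~\ref{thm:depth}, some $6(n-1)$ translates of $Z$ have zero intersection. Apply Lemma~\ref{lem:completion} with $r=1$.
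\end{proof}

\section{Fixed Groups}\label{sec:fixed}

\subsection{Rays of highest weights}

For a dominant weight $\lambda$ and a simple root $\alpha$, write $\lambda_\alpha=\langle\lambda,\alpha^\vee\rangle$, and let $b=\max_\alpha\lambda_\alpha$. For $\kappa\geq1$, call $\lambda$ \emph{$\kappa$-balanced} if every $\lambda_\alpha$ is either at most $\kappa$ or at least $b/\kappa$. The weights $k\mu+\nu$ are $\kappa$-balanced for some $\kappa$ independent of $k$. So the following proves Theorem~\ref{thm:fixed}(a).

\begin{proposition}
If $\lambda$ is $\kappa$-balanced, then $\cc(V(\lambda))$ is bounded in terms of $G$ and $\kappa$.
\end{proposition}

\begin{proof}
Let $V=V(\lambda)$ and take the standard $F$. We can assume $b\geq1$. All constants below depend only on $G$ and $\kappa$.

Let $S$ be the set of simple roots with $\lambda_\alpha\geq b/\kappa$, and put $a=\min_{\alpha\in S}\lambda_\alpha$. Grade $\g$ by giving the negative simple root vector $f_\alpha$ degree $1$ if $\alpha\in S$ and degree $0$ otherwise. Let $\uu$ be the part of positive degree, $N=\dim\uu$, and $q$ the top degree. Correspondingly $V=\bigoplus_{j\geq0}V_j$ with $v\in V_0$.

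The module $V$ is the quotient of the Verma module by the relations $f_\alpha^{\lambda_\alpha+1}v=0$. The relations with $\alpha\notin S$ cut out the parabolic Verma module $\UU(\uu)\otimes V_0$ \cite[2.6 and 9.4]{Hum08}, and the others lie in degrees above $a$. Hence
\begin{equation}\label{eq:free}
\UU(\uu)\otimes V_0\to V\quad\text{is bijective in degrees at most }a.
\end{equation}
Let $p(x)=\dim\UU(\uu)_{\leq x}$. Counting PBW monomials gives $p(x)\geq(x/(qN))^N$, and Weyl's dimension formula gives $D\leq c_1b^N$. As $a\geq b/\kappa$, there is a constant $\epsilon>0$ with $p(a/4)\geq\epsilon D$.

Let $Z\neq0$ be $B^-$-stable with $\dim Z<\epsilon D$. It is graded and $\uu$-stable. Suppose it contained a nonzero homogeneous $z$ of degree at most $a/2$. Since $\UU(\uu)$ is a domain, \eqref{eq:free} would give $\dim Z\geq\dim\UU(\uu)_{\leq a/2}\,z=p(a/2)\geq\epsilon D$. So $Z$ lies in degrees above $a/2$. Operators in $F$ lower degrees by at most $q$. For $0\leq t\leq a/(4q)$, the space $F^tZ$ therefore lies in degrees above $a/4$ and has codimension at least $p(a/4)$. Thus
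\[
h(Z)\geq\frac{\epsilon}{4q\kappa}\,bD .
\]
On the other hand, $F^tv=V$ once $t$ is the height of the difference between the highest and lowest weights, so $\tau(V)\leq c_2bD$. By Theorem~\ref{thm:depth}, a bounded number of translates of $Z$ have zero intersection. Lemma~\ref{lem:completion} finishes the proof.
\end{proof}

\subsection{The group $\SL_3(\C)$}

Unbalanced weights need a different argument. It relies on the fact that a polynomial cannot be sparse around two points (see \cite{LS96}).

\begin{lemma}\label{lem:sparse}
Let $Q\neq0$ be a polynomial over a field $\K$ of characteristic zero. Suppose that $Q$ has at most $r$ nonzero terms when expanded in powers of $t$, and also when expanded in powers of $1-t$. Then $\deg Q\leq2r-2$.
\end{lemma}

\begin{proof}
Apply to the coefficients a $\Q$-linear map $\K\to\Q$ that is nonzero on the leading one. This reduces us to $Q\in\Q[t]$, say of degree $d$. Let $z_i$ be the number of distinct zeros of $Q^{(i)}$ in $[0,1]$, and $\epsilon_i$ the number of its zeros in $\{0,1\}$. Then $z_0\geq\epsilon_0$ and $z_d=0$, and Rolle's theorem gives $z_i\geq z_{i-1}-1+\epsilon_i$ for $1\leq i\leq d$. Hence $\sum_{i=0}^d\epsilon_i\leq d$. The two expansions together have $2(d+1)-\sum_i\epsilon_i\geq d+2$ nonzero terms.
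\end{proof}

The irreducible representations of $\SL_3(\C)$ are the bihomogeneous components $R_{k,l}$ of the domain
\[
R=\C[x_0,x_1,x_2,\xi_0,\xi_1,\xi_2]/(x_0\xi_0+x_1\xi_1+x_2\xi_2),
\]
of dimensions $D_{k,l}=(k+1)(l+1)(k+l+2)/2$. Twisting by an automorphism of the group exchanges $k$ and $l$. So we can take $V=R_{k,l}$ with $k\geq l$, and then $D_{k,l}\leq(k+1)^2(l+1)$.

Let $A=\C[x_1,x_2,\xi_1,\xi_2]$, with bihomogeneous components $A_{j,l}$, and put $\Delta=x_1\xi_1+x_2\xi_2$. The substitution $x_0\mapsto1$, $\xi_0\mapsto-\Delta$ defines a ring homomorphism $\pi\colon R\to A$, which is injective on $V$. Grade $V=\bigoplus_jV_j$ by the total degree in $x_1,x_2,\xi_0$. This grading comes from the diagonal torus. We have $\pi(V_j)\leq A_{j,l}$, with equality for $j\leq k$.

Let $H\cong\SL_2(\C)$ be the subgroup fixing $x_0$ and $\xi_0$. The commuting operators $e_i=x_i\partial_{x_0}-\xi_0\partial_{\xi_i}$, $i=1,2$, span the nilradical of a parabolic subalgebra and raise the degree by one. Define
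\[
\psi\colon\bigoplus_jA_{j,l}\to V,\qquad f(x_1,x_2)\,g(\xi_1,\xi_2)\mapsto f(e_1,e_2)\bigl(x_0^k\,g\bigr).
\]
This map is graded and $H$-equivariant. It is surjective by irreducibility and the PBW theorem, so it is bijective in degrees $j\leq k$. In these degrees $\pi\psi$ is an automorphism of the multiplicity-free $H$-module $A_{j,l}$. Hence $\pi\psi$ preserves every submodule of $A_{j,l}$, and in particular it preserves divisibility by powers of $\Delta$.

Let $B$ be the Borel subgroup that contains the diagonal torus and the stabilizer of $\C\xi_1$ in $H$, and whose Lie algebra contains $e_1,e_2$. Let $w\in H$ exchange $\xi_1$ and $\xi_2$ up to sign. Put $J=\lfloor k/2\rfloor$ and $a=\lfloor l/2\rfloor+1$, and consider the ideal
\[
\mathfrak a=(\Delta^a)+(x_1,x_2)^{J+1}\subseteq A .
\]

\begin{proposition}\label{prop:ideal}
If $Z\leq V$ is $B$-stable and $\dim Z\leq D_{k,l}/32$, then $\pi(Z\cap wZ)\subseteq\mathfrak a$.
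\end{proposition}

\begin{proof}
The space $Z$ is graded. Let $M$ be the $\C[x_1,x_2]$-module generated by the preimages under $\psi$ of $Z\cap V_j$ in $A_{j,l}$, for $j\leq J$. Then $\psi(M)\leq Z$. Let $r$ be the rank of $M$, and choose $r$ independent homogeneous elements of $M$ of degree at most $J$. Multiplying them by all monomials of degree at most $k-J$ gives
\[
\dim Z\geq r\binom{k-J+2}{2}\geq\frac{r(k+1)^2}{8}.
\]
Hence $r\leq(l+1)/4$.

Let $\K=\C(x_1,x_2)$. The elements $\Delta^{l-i}\xi_1^i$, $0\leq i\leq l$, form a basis of $\K[\xi_1,\xi_2]_l$. We claim that $\K M$ is spanned by $r$ of them. Let $\GL_2(\C)$ act on $\xi_1,\xi_2$ and dually on $x_1,x_2$, and let $B'$ be the stabilizer of $\C\xi_1$. As $M$ is graded and stable under $B\cap H$, it is stable under $B'$. Each basis element is an eigenvector of $B'$. By uniqueness, each vector in the reduced echelon basis of $\K M$ is then an eigenvector, with the same character as its pivot. Its coefficients are thus invariant under the unipotent radical of $B'$, so they lie in $\C(x_2)$. The substitution $\xi_1\mapsto s\xi_1$, $x_1\mapsto s^{-1}x_1$ fixes such coefficients and multiplies $\Delta^{l-i}\xi_1^i$ by $s^i$. So only the pivot coefficient is nonzero, proving the claim.

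It follows that $\K wM$ is spanned by $r$ of the elements $\Delta^{l-i}\xi_2^i$. Put $t=x_1\xi_1/\Delta$, so that $1-t=x_2\xi_2/\Delta$. A nonzero element of $M\cap wM$ has the form $\Delta^lQ(t)$, with $Q\in\K[t]$ as in Lemma~\ref{lem:sparse}. It is therefore divisible by $\Delta^{l-2r+2}$ in $\K[\xi_1,\xi_2]$, and also in $A$ by Gauss's lemma. Note that $l-2r+2\geq a$.

Finally, $Z\cap wZ$ is graded. Its components of degree at most $J$ lie in $\psi(M\cap wM)$, so $\pi$ maps them into $(\Delta^a)$. The other components are mapped into $(x_1,x_2)^{J+1}$.
\end{proof}

Since $\mathfrak a$ is an ideal, we can thicken a hypothetical common vector into a large subspace, which averaging then rules out. This step is modelled on Rogers' argument for coverings by convex bodies \cite{Rog57}.

\begin{proof}[Proof of Theorem~\ref{thm:fixed}(b)]
Let $Z$ be $B$-stable with $\dim Z<e^{-4}D_{k,l}<D_{k,l}/32$. Put $Z'=Z\cap wZ$ and $Y=R_{2k,2l}\cap\pi^{-1}(\mathfrak a)$. By Proposition~\ref{prop:ideal}, we have $Z'R_{k,l}\subseteq Y$. The codimension of $Y$ in $R_{2k,2l}$ is
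\[
\sum_{j=0}^J\dim\bigl(A_{j,2l}/\Delta^aA_{j-a,2l-a}\bigr)\geq\sum_{j=0}^Ja(j+1)\geq\frac{(k+1)^2(l+1)}{16}\geq\frac{D_{2k,2l}}{128},
\]
where we used $a\leq2l+1$ and $D_{2k,2l}\leq8D_{k,l}$. Since $267>128\ln8$, applying \eqref{eq:average} in $R_{2k,2l}$ gives $g_1,\dots,g_{267}$ with
\[
\dim\bigcap_ig_iY<D_{2k,2l}/8\leq D_{k,l}.
\]
If $s\in\bigcap_ig_iZ'$, then $sR_{k,l}\subseteq\bigcap_ig_iY$. As $R$ is a domain, this forces $s=0$. So $534$ translates of $Z$ have zero intersection, and Lemma~\ref{lem:completion} with $r=4$ gives $\cc(V)\leq2136$.
\end{proof}

In view of \eqref{eq:flag} and Theorem~\ref{thm:product}, it is natural to sharpen the boundedness question of \cite{JS26}.

\begin{question}
Is $\cc(V)\leq\dim G/B$ for every irreducible representation $V$ of every connected semisimple group $G\neq1$?
\end{question}

\section{Sums and Products of Subvarieties}\label{sec:apps}

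\subsection{Equivariant morphisms}

Let $f\colon W\to V$ be an equivariant polynomial map between representations of $G$. Write $\diam_+(V,\image f)$ for the least $m$ such that every vector of $V$ is a sum of at most $m$ values of $f$. By \cite[Theorem 7.8]{JS25}, this is at most $2\diam_+^G(V,\image D_wf)$ for every $w\in W$. For generic $w$, the rank of $D_wf$ is $\dim\image f$. Corollary~\ref{cor:span} thus gives the following.

\begin{corollary}
If $f$ is nonconstant and $F$ is admissible, then
\[
\diam_+(V,\image f)\leq2\left\lceil\frac{\tau_F(V)+1}{\dim\image f}\right\rceil .
\]
For $V=\sl_n(\C)$, we can take $2n(n-1)$ as the numerator.
\end{corollary}

\subsection{Products of conjugates}

\begin{corollary}
Let $G$ be simple, and let $X_1,\dots,X_m\subseteq G$ be irreducible locally closed subvarieties with $\sum_i\dim X_i\geq2\dim G$. Then $(g_1X_1g_1^{-1})\cdots(g_mX_mg_m^{-1})$ is dense in $G$ for some $g_1,\dots,g_m\in G$.
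\end{corollary}

\begin{proof}
Choose smooth points $x_i\in X_i$, and let $U_i\leq\g$ be the tangent space to $X_ix_i^{-1}$ at the identity. By Theorem~\ref{thm:adjoint}, we have $\sum_i\Ad(h_i)U_i=\g$ for some $h_i\in G$. Define $g_i$ and $y_i=g_ix_ig_i^{-1}$ recursively by $y_1\cdots y_{i-1}g_i=h_i$. Consider the multiplication map $\prod_ig_iX_ig_i^{-1}\to G$. After right translation to the identity, its differential at $(y_1,\dots,y_m)$ has image $\sum_i\Ad(h_i)U_i=\g$. So the map is dominant.
\end{proof}

Two dense constructible subsets of $G$ have product $G$. Hence every noncentral conjugacy class $X$ satisfies $X^m=G$ for $m=2\lceil2\dim G/\dim X\rceil$. Bounds of this shape, with a larger constant but over any algebraically closed field, are due to Liebeck and Simion \cite{LiS}.

\appendix

\section{Examples}\label{sec:examples}

\begin{example}\label{ex:hook}
For a nonzero vector $x\in\C^n$ and a nonzero linear form $\varphi$, the functional $X\mapsto\varphi(Xx)$ is nonzero on $\sl_n(\C)$ when $n\geq2$. The traceless matrices with zero first column and those with zero last row form two subspaces of dimension $n^2-n-1$. Any conjugates of these two are annihilated by one such functional. So total dimension $2n(n-1)-2$ does not suffice in Theorem~\ref{thm:adjoint}.

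Now let $U$ consist of the traceless matrices supported on the first $r$ rows and the last $r$ columns, so that $\dim U=2rn-r^2-1$. A conjugate of $U$ consists of the traceless matrices mapping some subspace $P$ of codimension $r$ into some subspace $P'$ of dimension $r$. Given $m$ conjugates with $mr<n$, there is a nonzero $x$ in all the spaces $P$ and a nonzero $\varphi$ vanishing on all the spaces $P'$. Hence the diameter is at least $\lceil n/r\rceil$. Our upper bound is at most $\lceil n/r\rceil+1$, because
\[
\frac{2n(n-1)}{2rn-r^2-1}\leq\frac{2n^2}{2rn-r^2}=\frac nr+\frac n{2n-r}\leq\frac nr+1 .
\]
For $r=1$ both bounds equal $n$, and so $\cc(\sl_n(\C))\geq n/\lceil(n+1)/2\rceil\geq2-4/(n+2)$.
\end{example}

\begin{example}\label{ex:slabs}
In the setting of Theorem~\ref{thm:product}, let $L_j\leq V$ be obtained by replacing the factor $V_j$ with its highest weight line. Take $n_j-1$ copies of $L_j$ for each $j$. Their total dimension is $D\sum_j(1-1/n_j)$. For any choice of translates, the $n_j-1$ lines in $V_j$ are annihilated by some $\varphi_j\neq0$. Then $\varphi_1\otimes\dots\otimes\varphi_N$ annihilates the whole sum.

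If all $n_j$ equal $n$, the same argument shows that $U=L_1+\dots+L_N$ has diameter at least $n$. As $\dim U=n^N-(n-1)^N$, we have $D/\dim U\sim n/N$. Hence $\cc(V)\to N$ as $n\to\infty$.
\end{example}

\begin{example}\label{ex:schur}
Let $\lambda$ be a partition of $d$ with $\ell$ parts, and let $U$ be the kernel of $S_\lambda\C^n\to S_\lambda(\C^n/L)$ for a line $L$. The sum of $m$ translates of $U$ lies in the kernel of the surjection onto $S_\lambda(\C^n/P)$ for some $P$ with $\dim P\leq m$. This quotient is nonzero if $m\leq n-\ell$, so the diameter is at least $n-\ell+1$.

The dimension of $S_\lambda\C^n$ is a polynomial in $n$ of degree $d$, so $D/\dim U\sim n/d$. This gives the limit in Theorem~\ref{thm:poly}(a). For $\Lambda^d\C^{2d}$ we have $\dim U=D/2$, so $\cc(V)\geq(d+1)/2$. For $\Sym^k\C^n$ with $k\geq n-1$ we have $\dim U\geq D/2$, so $\cc(V)\geq n/2$.

Finally, let $V=\Sym^k\C^n$ with $k\leq n-1$. As in \cite{JS26}, take $U=\Sym^kP$ for a hyperplane $P$, so that $\dim U\geq D/2$. Any $k$ translates of $U$ are annihilated by the product of the equations of the corresponding hyperplanes. Hence $\cc(V)\geq(k+1)/2$.
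\end{example}

\end{document}
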